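\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage,hyperref}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\Ct}{\mathscr{C}^{\mathrm{trop}}}
\newcommand{\CB}{\mathscr{C}^{\mathrm{B}}}
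\newcommand{\CdR}{\mathscr{C}^{\mathrm{dR}}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\un}{\mathrm{un}}
\newcommand{\low}{\mathrm{low}}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\ord}{ord}

\title{The Tropical Part of the Unipotent Fundamental Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how much of the unipotent fundamental group of a degenerating smooth complex variety can be computed tropically. Binder and Katz proved that all of it can be when the tropicalization is smooth. We remove this hypothesis. Every tropicalization of a smooth quasi-projective family has a comparison homomorphism. For a cofinal set of tropicalizations it is surjective, and we describe its kernel in terms of the limit mixed Hodge structure. It follows that some tropicalization computes the whole unipotent fundamental group if and only if the Albanese variety of a smooth compactification is totally degenerate. The proof passes through the skeleton of a semistable model, with tropical forms supplied by units on the strata.
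\end{abstract}

\maketitle

\section{Introduction}

A subvariety $X$ of an algebraic torus over the field of meromorphic germs at $0\in\C$ determines a family of complex varieties $X_t$ and a polyhedral complex $\Trop(X)$. Suppose that $X$ is \emph{tropically smooth}, so that $\Trop(X)$ has weights $1$ and is modeled locally on Bergman fans of matroids. Then the complex retains much of the topology of the family. Itenberg, Katzarkov, Mikhalkin, and Zharkov \cite{IKMZ} recover the Hodge numbers of a projective fiber from tropical homology. Binder and Katz \cite{BK} use tropical vector bundles with integrable connection to define a unipotent tropical fundamental group. Their main theorem identifies it with the pro-unipotent completion of the fundamental group of $X_t$, or of a partial compactification of $X_t$. By an example of Rybnikov \cite{Ry}, the fundamental group itself cannot be recovered.

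Few varieties satisfy this hypothesis. It forces the limit mixed Hodge structure to be Hodge--Tate in every degree, although the unipotent fundamental group has its generators in degree one and its relations in degree two. A projective curve has a smooth tropicalization exactly when it is a Mumford curve \cite{Je}. For cohomology, Aksnes, Amini, Piquerez, and Shaw \cite{AAPS} have weakened the hypothesis to a condition on the strata of a degeneration. Our purpose is to remove it from the theorem of Binder and Katz, and to find what tropicalization sees of the unipotent fundamental group of an arbitrary smooth variety.

Let $K$ be the field of convergent Puiseux series in $t$, which is the algebraic closure of the field of meromorphic germs. Throughout, $Y$ is a smooth connected quasi-projective variety over $K$ of dimension $d\geq 1$, and $Y_t$ is its complex fiber at a small real number $t>0$. A \emph{tropicalization} of $Y$ is specified by a list of rational functions $f_1,\dots,f_n$ that embeds a dense open set $X\subseteq Y$ as a closed subvariety of $\Gm^n$. It is the triple $(\Sigma,\Z^n,R)$, where $\Sigma=\Trop(X)$ and $R$ is the set of rays spanned by the nonzero vectors $(\ord_Bf_1,\dots,\ord_Bf_n)$ for $B$ a prime divisor of $Y$. As in \cite{BK}, these rays record the divisors that are to be filled back in. One tropicalization \emph{dominates} another if its list contains the other's. Unipotent fundamental groups are taken over $\C$ unless we say otherwise. Our main theorem is the following.

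\begin{theorem}\label{t:main}
Every tropicalization of $Y$ has a natural comparison homomorphism
\[c\colon\pi_1^{\un}(Y_t)\to\pi_1^{\un}(\Sigma,\Z^n,R),\]
and the following are equivalent:
\begin{enumerate}
\item $c$ is an isomorphism for some tropicalization of $Y$;
\item every tropicalization of $Y$ is dominated by one for which $c$ is an isomorphism;
\item the Albanese variety of a smooth compactification of $Y$ is totally degenerate, that is, its semistable reduction is a torus.
\end{enumerate}
Whenever $c$ is an isomorphism, the two groups are isomorphic over $\Q$.
\end{theorem}

Condition (3) involves only $H^1$. It holds, for instance, for the complement of any hypersurface in projective space, and for any smooth ample divisor in a totally degenerate abelian variety of dimension at least three. When it fails, we can say exactly what is lost. The Lie algebra $\fg$ of $\pi_1^{\un}(Y_t)$ carries a limit mixed Hodge structure, and hence Deligne's bigrading $\fg=\prod_{p,q\leq0}\fg^{p,q}$. Let $\fn$ be the smallest closed ideal which is a rational mixed Hodge substructure and for which $\fg/\fn$ has only the types $(0,0)$ and $(-1,-1)$. Let $\fk$ be the closed ideal generated by
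\[\fn^{\low}=\fn^{-1,0}\oplus\fn^{0,-1}\oplus\fn^{-1,-1}.\]

\begin{theorem}\label{t:kernel}
For every tropicalization of $Y$, the homomorphism $c$ vanishes on $\fk$. Every tropicalization is dominated by one for which $c$ induces an isomorphism
\[\fg/\fk\cong\Lie\pi_1^{\un}(\Sigma,\Z^n,R).\]
\end{theorem}

One might have expected the largest Hodge--Tate quotient of $\fg$ here. That is a quotient of $\fg/\fk$, but a regulator can make it a proper quotient (Example~\ref{e:regulator}).

These theorems allow the embedding to be changed. For a prescribed embedding we have the following criterion, which contains the main theorem of \cite{BK} (Remark~\ref{r:BK}).

\begin{theorem}\label{t:schon}
Let $X\subseteq\Gm^n$ be a sch\"on subvariety. Suppose that for each rational point $w\in\Trop(X)$, the initial degeneration $\ini_wX$ is connected and $H^1(\ini_wX,\C)$ is spanned by logarithmic derivatives of monomials. Let $R$ be a finite set of rational rays in the recession fan of $\Trop(X)$, and let $Y$ be the closure of $X$ in the toric variety whose nonzero cones are these rays. Then $c\colon\pi_1^{\un}(Y_t)\to\pi_1^{\un}(\Trop(X),\Z^n,R)$ is an isomorphism.
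\end{theorem}

We follow Binder and Katz in comparing tropical connections with log connections on the closed fiber of a semistable model, and in passing from there to $Y_t$ through Kato--Nakayama spaces. They need the strata to be compactified arrangement complements. To allow arbitrary strata, we place the skeleton of the model between the variety and its tropicalization, and give it the tropical forms defined by all units on the strata. Related affine structures on skeleta occur in \cite{Ca,GRW}. We show that the skeleton has fundamental Lie algebra $\fg/\fk$. The local step is close to work of Kohno \cite{Ko} and Hain \cite{Ha1} on holonomy Lie algebras, and the iterated integrals that occur in it are those of logarithmic derivatives of units, as in \cite[\S3]{Go}. We then construct a tropicalization that maps onto this skeleton and has no additional loops. For this we use a device of Luxton and Qu \cite[\S3]{LQ}, the addition of many general divisors to the boundary. The proofs use Hodge theory and semistable reduction, and we do not treat positive residue characteristic.

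The paper is arranged as follows. Section~\ref{s:tropical} defines the tropical fundamental group in the generality that we need. Section~\ref{s:skeleta} turns tropical connections on a skeleton into local systems, and Section~\ref{s:hodge} determines which local systems arise. Section~\ref{s:correspondence} proves the three theorems and gives examples.

\section{Tropical Fundamental Groups}\label{s:tropical}

In this section, we state the definition of \cite{BK} in a form that also applies to complexes which are not embedded in a vector space. Our Tannakian categories are unipotent. Any two fiber functors on such a category are isomorphic, so we usually suppress base points and consider homomorphisms up to conjugation. A fully faithful exact tensor functor between them is injective on $\Ext^1(\mathbf1,\mathbf1)$, and so induces a surjection of fundamental groups.

\subsection{Definitions}

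\begin{definition}
A \emph{tropical space} is a connected finite complex of polyhedra $\Gamma$ together with, for each cell, a real vector space of continuous functions on its open star. These spaces are required to contain the constants, to consist of functions that are affine on cells, and to be compatible with restriction. They are the stalks of a sheaf $\Aff_\Gamma$, and the sheaf of \emph{tropical $1$-forms} is $\Omega^1_\Gamma=(\Aff_\Gamma/\R)\otimes_\R\C$. A \emph{morphism} of tropical spaces is a continuous piecewise affine map under which sections of $\Aff$ pull back to sections of $\Aff$.
\end{definition}

A \emph{tropical connection} is a pair $(E,\theta)$, where $E$ is a local system of finite-dimensional $\C$-vector spaces on $\Gamma$ and $\theta\in H^0(\Gamma,\Omega^1_\Gamma\otimes\End E)$. On a cell $P$, the local system is constant, and $\theta$ assigns an endomorphism $\theta_P(\xi)$ to each tangent vector $\xi$ of $P$. The connection is \emph{integrable} if $\theta\wedge\theta=0$, which means that for each $P$ these endomorphisms commute. A \emph{horizontal section} is a global section $s$ of $E$ with $\theta s=0$. Tensor products and duals are defined as for ordinary connections, and morphisms are horizontal sections of $E_1^\vee\otimes E_2$.

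We write $\Ct(\Gamma)$ for the Tannakian category of unipotent integrable tropical connections, that is, iterated extensions of $\mathbf1=(\C,0)$. A morphism of tropical spaces induces a pullback functor on these categories.

\subsection{Partial compactifications}

A connected rational polyhedral complex $\Sigma\subseteq\R^n$ is a tropical space, with $\Aff_\Sigma$ given by the restrictions of affine functions on $\R^n$. For a finite set $R$ of rational rays, let $\Ct(\Sigma,R)$ be the full subcategory of $\Ct(\Sigma)$ on which $\theta_P(\xi)=0$ whenever $\xi$ spans a ray of $R$ and lies in the recession cone of $P$. Equivalently, $\theta(\xi)$ vanishes far out along each half-line in $\Sigma$ with such a direction $\xi$. In particular, the category does not depend on the polyhedral structure. Its Tannakian fundamental group is the group $\pi_1^{\un}(\Sigma,\Z^n,R)$ of \cite[\S\S3.3, 4.1]{BK}.

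\section{Skeleta and Log Connections}\label{s:skeleta}

In this section, we make the skeleton of a semistable model into a tropical space and attach local systems on $Y_t$ to its tropical connections.

\subsection{Models}

A \emph{model} of $Y$ is a regular projective flat scheme $\cY$ over $\cO_e=\C\{t^{1/e}\}$, for some $e$, together with a horizontal divisor $\cD$ and an identification $Y=(\cY\setminus\cD)_K$. We require that the closed fiber $Y_0$ be reduced and that the \emph{boundary} $Y_0+\cD$ have strict normal crossings. Each component of $\cD$ then has a section, so it is geometrically irreducible. If $X\subseteq Y$ is dense and open, a \emph{morphism of models} $\cX\to\cY$ is a morphism from a model of $X$, possibly with a larger $e$, that extends the inclusion. By resolution of singularities and semistable reduction \cite{KKMS}, models exist, and any finite collection of models of $X$ or $Y$ receives morphisms from a single model of $X$.

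Let $D_i$ be the components of the boundary. A \emph{stratum} is a connected component $S\subseteq Y_0$ of an intersection of some of the $D_i$. Let $I(S)$ index the components containing $S$, and put
\[\sigma_S=\Big\{a\in\R_{\geq0}^{I(S)}\ \Big|\ \sum_ia_i\ord_{D_i}(t)=1\Big\}.\]
The faces of $\sigma_S$ correspond to the strata containing $S$, and these cells glue to form the \emph{skeleton} $\Gamma=\Gamma_\cY$. Its vertices $v$ correspond to the components $Y_v$ of $Y_0$. Let $\partial Y_v$ be the intersection of $Y_v$ with the rest of the boundary, and let $Y_v^\circ=Y_v\setminus\partial Y_v$. The edges at $v$ correspond to the components of $\partial Y_v$, and the unbounded ones to those lying in $\cD$.

Write $\Omega^1_{\log}$ for the restriction to $Y_0$ of the locally free sheaf of relative $1$-forms on $\cY$ with log poles along the boundary. Its restriction to $Y_v$ is $\Omega^1_{Y_v}(\log\partial Y_v)$.

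\subsection{Tropical forms on the skeleton}

Let $\cM$ be the Zariski sheaf of rational functions on $\cY$ that are units away from the boundary. For a stratum $S$, let $\cM_S$ be the restriction of $\cM$ to $S$, modulo the units congruent to $1$ along $S$. Put $U_S=H^0(S,\cM_S)$. Locally, an element of $U_S$ is a unit on $S$ times a monomial in equations of the boundary components. From this description, it is determined by its restriction to any dense open subset of $S$.

An element $u\in U_S$ has a well-defined order along $D_i$ at each stratum $S'\subseteq S$ with $i\in I(S')$. It therefore defines a function $\ell_u$ on the open star of $\sigma_S$, given on $\sigma_{S'}$ by
\[\ell_u(a)=\sum_{i\in I(S')}a_i\ord_{D_i}(u).\]
We make $\Gamma$ a tropical space by assigning to $\sigma_S$ the real span of these functions. Note that $\ell_t=1$. If $\ell_u=0$, then $u$ is a unit on the projective variety $S$, hence a constant. Thus $U_S/\C^*$ is finitely generated.

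For a smooth connected quasi-projective complex variety $U$, let $A(U)$ be the complex span of the forms $d\log f$ with $f\in\cO(U)^*$. Global log forms on a normal crossings compactification inject into the cohomology of $U$ \cite{De2}, so we may regard $A(U)$ as a subspace of $H^1(U,\C)$.

\begin{lemma}\label{l:oneforms}
The rule $d\ell_u\mapsto d\log u$ identifies the tropical $1$-forms on the open star of $\sigma_S$ with a subspace of $H^0(S,\Omega^1_{\log}|_S)$. For $S=Y_v$, this subspace is $A(Y_v^\circ)$.
\end{lemma}

\begin{proof}
A unit congruent to $1$ along $S$ has logarithmic derivative zero in $\Omega^1_{\log}|_S$, so $d\log u$ is defined. Linear relations among the $d\ell_u$ are spanned by integral relations. If $d\ell_u=0$, then a power of $u$ is a constant times a power of $t$, and so $d\log u=0$. Hence the rule is well defined. It is injective because the residues of $d\log u$ at $S'\subseteq S$ give the differential of $\ell_u$ on $\sigma_{S'}$. For $S=Y_v$, division by a power of $t^{1/e}$ makes the order of $u$ along $Y_v$ zero, and the elements of order zero are exactly the units on $Y_v^\circ$.
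\end{proof}

The next lemma is a standard consequence of mixed Hodge theory; compare \cite{BD}. It takes the place of the vanishing hypotheses on holomorphic forms in \cite[\S7.4]{BK}.

\begin{lemma}\label{l:twoforms}
Let $\omega$ be a sum of wedge products of pairs of forms in $A(U)$. If all double residues of $\omega$ on a strict normal crossings compactification of $U$ vanish, then $\omega=0$.
\end{lemma}

\begin{proof}
The double residues of $d\log f\wedge d\log g$ are integers, so we may assume that $\omega$ is a rational combination of such forms. The class of $(2\pi i)^{-2}\omega$ is then rational and lies in $F^2H^2(U)$. It lies in $W_3$ because its double residues vanish. Since $F^2\cap\overline{F^2}\cap W_3=0$, the class is zero, and hence so is the log form $\omega$.
\end{proof}

Let $\varphi\colon\cX\to\cY$ be a morphism of models. For a stratum $S$ of $\cX$, let $\overline S$ be the smallest stratum of $\cY$ containing $\varphi(S)$. The multiplicities in the pullbacks of the boundary components of $\cY$ define a linear map $\sigma_S\to\sigma_{\overline S}$ that takes interior to interior. These maps glue to
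\[r\colon\Gamma_\cX\to\Gamma_\cY.\]
For $u\in U_{\overline S}$ we have $\ell_u\circ r=\ell_{\varphi^*u}$. Thus $r$ is a morphism of tropical spaces, and under Lemma~\ref{l:oneforms} pullback by $r$ agrees with pullback of log forms.

\subsection{Kato--Nakayama spaces}

Let $\CB(Y)$ be the category of unipotent complex local systems on $Y_t$. Let $\CdR(Y_0)$ be the category of unipotent vector bundles with integrable connection $\cE\to\Omega^1_{\log}\otimes\cE$ on $Y_0$. We use the following known result; see \cite[\S6.2]{BK}.

\begin{theorem}\label{t:KN}
Let $Z$ be the fiber over $1\in S^1$ of the Kato--Nakayama space of the log scheme $Y_0$. There is a homotopy equivalence $Z\simeq Y_t$, and the projection $Z\to Y_0$ is a homeomorphism over each $Y_v^\circ$. Passage to horizontal sections is a tensor equivalence $\CdR(Y_0)\simeq\CB(Y)$, and over $Y_v^\circ$ it is the usual functor. These constructions are compatible with morphisms of models.
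\end{theorem}

The homotopy equivalence comes from the local triviality of the family of Kato--Nakayama spaces \cite{NO}. By the relative log Poincar\'e lemma \cite{FK} (see also \cite{KN,IKN}), the functor is exact and identifies de Rham with Betti cohomology. It is therefore bijective on $\Hom$ and $\Ext^1$, and is an equivalence by induction on length.

We shall also use Deligne's theorem \cite{De1} that unipotent integrable log connections on $(Y_v,\partial Y_v)$ are equivalent to unipotent local systems on $Y_v^\circ$.

\subsection{The pullback functor}

\begin{prop}\label{p:pullback}
There is a fully faithful exact tensor functor $F_\cY\colon\Ct(\Gamma_\cY)\to\CB(Y)$ with the following properties.
\begin{enumerate}
\item A unipotent local system is in its essential image if and only if, for each $v$, the corresponding log connection on $Y_v$ has the form $(V\otimes\cO,d-\theta_v)$ with $\theta_v\in A(Y_v^\circ)\otimes\End V$.
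\item If an unbounded edge corresponds to a component of $Y_v\cap D_i$ and has direction $\xi=\partial/\partial a_i$, then the monodromy of $F_\cY(E,\theta)$ about $(D_i)_t$ is conjugate to $\exp(2\pi i\,\theta(\xi))$.
\item For a morphism of models $\cX\to\cY$, the functor $F_\cX\circ r^*$ is isomorphic to $F_\cY$ followed by restriction to $X_t$.
\end{enumerate}
\end{prop}

\begin{proof}
By Theorem~\ref{t:KN}, we may work with $\CdR(Y_0)$. Let $(E,\theta)$ be an integrable tropical connection, and let $E_S$ be the space of sections of $E$ on the open star of $\sigma_S$. Each point of $Y_0$ has a Zariski neighborhood that meets only the strata through that point, and the cells of these strata are the faces of a single cell. Transport within this cell identifies their spaces $E_S$. We obtain a locally constant sheaf on $Y_0$ which is constant with value $E_S$ on $S$. Let $\cE$ be its tensor product with $\cO_{Y_0}$.

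By Lemma~\ref{l:oneforms}, $\theta$ gives forms $\theta_S\in H^0(S,\Omega^1_{\log}|_S)\otimes\End E_S$ that are compatible with restriction. Sections of a vector bundle on the components of a strict normal crossings scheme glue if they agree on pairwise intersections. Hence the connections $d-\theta_v$ on the components glue to a connection $\nabla$ on $\cE$. Each $\theta_v$ is closed. The double residues of $\theta_v\wedge\theta_v$ are the commutators $[\theta(\xi),\theta(\xi')]$, where $\xi$ and $\xi'$ are the edge directions at $v$ of a two-dimensional cell. These vanish, so $\theta_v\wedge\theta_v=0$ by Lemma~\ref{l:twoforms}. Thus $\nabla$ is integrable, and we put $F_\cY(E,\theta)=(\cE,\nabla)$. This is an exact tensor functor, so it preserves unipotence.

A global section of $\cE$ is constant on each stratum, so it is the same as a global section $s$ of $E$. It is horizontal exactly when $\theta_vs=0$ for all $v$. By Lemma~\ref{l:oneforms}, this means $\theta s=0$. Applied to $E_1^\vee\otimes E_2$, this proves full faithfulness.

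The condition in (1) is necessary by construction. Suppose that a unipotent $(\cE,\nabla)$ satisfies it. The spaces $E_S=H^0(S,\cE|_S)$ and the restriction isomorphisms between them form a local system $E$ on $\Gamma$, which recovers $\cE$ by gluing. The forms $\theta_v$ agree on common strata, so by Lemma~\ref{l:oneforms} they define a tropical connection $\theta$. The flatness of $\nabla$ gives $\theta_v\wedge\theta_v=0$. Taking double residues shows that $\theta$ is integrable, since the edges of a cell at any of its vertices span its tangent space. If $\cE\neq0$, it has a nonzero horizontal section, and hence so does $(E,\theta)$. Passing to the quotient and using induction on rank, we find that $(E,\theta)$ is unipotent.

In (2), a meridian of $(D_i)_t$ is freely homotopic to a meridian in $Y_v^\circ$ of the given component, along which $\theta_v$ has residue $\theta(\xi)$. Finally, (3) holds on each stratum, compatibly with restriction, because pullback by $r$ agrees with pullback of log forms.
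\end{proof}

\section{Hodge Theory of the Unipotent Fundamental Group}\label{s:hodge}

In this section, we show that the essential image of $F_\cY$ is the full subcategory $\sT(Y)\subseteq\CB(Y)$ of local systems on which $\fk$ acts by zero. We first treat a constant family and then globalize.

\subsection{Limit mixed Hodge structures}

Let $y,y'\in Y(K)$. The functions on the space of pro-unipotent paths from $y_t$ to $y'_t$ are filtered by the length of iterated integrals. By a theorem of Beilinson \cite[\S3]{DG}, those of length at most $m$ form the relative cohomology group $H^m(Y_t^m,\partial)$, apart from the constants when $y=y'$. Here $\partial$ is the union of the loci $y=y_1$, $y_i=y_{i+1}$, and $y_m=y'$. This description gives the mixed Hodge structure of Morgan and Hain on each fiber. It also gives an admissible variation as $t$ varies, whose limit at $t=0$ is the structure that we use.

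We recall its standard properties \cite{Mo,Ha2,DG}. It is functorial, and products of functions and composition of paths are morphisms. The graded pieces of the length filtration are substructures of the tensor powers of $H^1_{\lim}(Y)$, and the first is $H^1_{\lim}(Y)$ itself. The types of the latter are among $(0,0)$, $(1,0)$, $(0,1)$, and $(1,1)$. For a constant family, an iterated integral of $m$ holomorphic log $1$-forms lies in $F^m$. Deligne's bigrading is compatible with morphisms, tensor products, and duals. A rational subspace is a mixed Hodge substructure exactly when its complexification is bigraded.

The ideal $\fn$ of the introduction exists because its defining conditions are stable under intersection. We write $\fg(Y)$, $\fn(Y)$, and $\fk(Y)$ when the variety needs to be specified.

\begin{lemma}\label{l:basepoint}
Any two base points are joined by a complex pro-unipotent path whose transport isomorphism is bigraded. The ideals $\fn$ and $\fk$ do not depend on the base point. If $X\subseteq Y$ is dense and open, then $\sT(Y)=\sT(X)\cap\CB(Y)$ inside $\CB(X)$.
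\end{lemma}

\begin{proof}
Functions on the path space have nonnegative bidegrees, so projection to bidegree $(0,0)$ is a ring homomorphism. Following it by evaluation at any path gives the required path. Transport along a topological path preserves the rational structures. The two transports differ by an inner automorphism, so they have the same effect on closed ideals. They therefore preserve the ideals that are mixed Hodge substructures, and hence preserve $\fn$ and $\fk$.

The map $\fg(X)\to\fg(Y)$ is a surjective morphism of mixed Hodge structures. By minimality, the image of $\fn(X)$ contains $\fn(Y)$ and the preimage of $\fn(Y)$ contains $\fn(X)$. Thus $\fn(X)$ maps onto $\fn(Y)$. The map is bigraded, so $\fk(X)$ maps onto $\fk(Y)$.
\end{proof}

\begin{lemma}\label{l:specialization}
Let $\cY$ be a model of $Y$, and let $y\in Y(K)$ specialize to a point of $Y_v^\circ$. With these base points, the map $j_v\colon\fg(Y_v^\circ)\to\fg(Y)$ induced by $Y_v^\circ\subseteq Z\simeq Y_t$ is a morphism of mixed Hodge structures.
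\end{lemma}

\begin{proof}
After base change, $y$ is a section of $\cY$. Let $\mathcal K$ be the complex of mixed Hodge modules on the fiber power $\cY^m$ that computes the cohomology of the pair $((\cY\setminus\cD)^m,\partial)$. Nearby cycles commute with projective direct images \cite[\S2]{Sa}, so the limit of $H^m(Y_t^m,\partial)$ is $H^m(Y_0^m,\psi\mathcal K)$. Along the open subset $(Y_v^\circ)^m$ of $Y_0^m$, the fiber power and all intersections of components of $\partial$ are smooth over the base. There $\psi\mathcal K$ is the restriction of $\mathcal K$. Restriction to this open subset is therefore a morphism of mixed Hodge structures with target $H^m((Y_v^\circ)^m,\partial)$. By the naturality of Beilinson's isomorphism, it is pullback by $j_v$ on functions of length at most $m$.
\end{proof}

\subsection{Constant families}

Let $U$ be a smooth connected quasi-projective complex variety, and put $A=A(U)$. The \emph{holonomy Lie algebra} $\fh$ of $A$ is the completed free Lie algebra on $A^\vee$, modulo the annihilator in $\bigwedge^2A^\vee$ of the kernel of $\bigwedge^2A\to H^2(U,\C)$. Its nilpotent representations are the nilpotent elements $\theta\in A\otimes\End V$ with $\theta\wedge\theta=0$. The monodromy of $d-\theta$ defines a homomorphism $h\colon\fg(U)\to\fh$. It is surjective because $A$ injects into $H^1(U,\C)$.

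\begin{prop}\label{p:local}
The ideal $\fn(U)$ is the kernel of the period map $\fg(U)\to A^\vee$, and $\fk(U)$ is the kernel of $h$.
\end{prop}

\begin{proof}
The classes $d\log f/2\pi i$ are rational and lie in $F^1$. Conversely, if a log $1$-form has periods in $2\pi i\Z$, then the exponential of its integral is meromorphic on a compactification and is a unit on $U$. Thus $A$ is the largest rational substructure of $H^1(U)$ of type $(1,1)$. The weights of $\fg(U)$ are negative, so a quotient with types $(0,0)$ and $(-1,-1)$ is abelian of type $(-1,-1)$. This proves the first assertion.

Give the part of $\fh$ of degree $m$ the bidegree $(-m,-m)$. We claim that $h$ is bigraded. A function of degree $m$ on $\exp\fh$ pulls back to an iterated integral of $m$-tuples of forms in $A$. This has length at most $m$, lies in $F^m$, and has leading term in $A^{\otimes m}$. Functions of smaller length meet $F^m$ in zero. Hence the leading term map is injective, as well as bigraded, on the functions of length at most $m$ in $F^m$. Since $A^{\otimes m}$ has type $(m,m)$, the claim follows.

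It follows that $h$ kills $\fn(U)^{\low}$ and factors through $\fq=\fg(U)/\fk(U)$. The algebra $\fg(U)$ is generated in bidegrees $(-1,0)$, $(0,-1)$, and $(-1,-1)$, because these are the types of $H_1(U)$. So $\fq$ is graded and generated by its first graded piece $A^\vee$. Its second graded piece is dual to the kernel of $\bigwedge^2A\to H^2(\fq)$. The natural map $H^2(\fq)\to H^2(U,\C)$ respects cup products, so this kernel lies in that of $\bigwedge^2A\to H^2(U,\C)$. The defining relations of $\fh$ therefore hold in $\fq$. We obtain a map $\fh\to\fq$ which is inverse to $\fq\to\fh$ on generators.
\end{proof}

\subsection{Globalization}

Fix a model $\cY$, and write $\fg_v=\fg(Y_v^\circ)$ and $\fn_v=\fn(Y_v^\circ)$. By Lemmas~\ref{l:basepoint} and~\ref{l:specialization}, we may regard all the $j_v$ as bigraded maps to $\fg=\fg(Y)$ at a single base point. The closed ideal generated by $j_v(\fn_v)$ does not depend on the path used, so it is rational.

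\begin{prop}\label{p:global}
The closed ideal $\fk'$ generated by the subspaces $j_v(\fn_v^{\low})$ is $\fk$.
\end{prop}

\begin{proof}
Take the base point in $Y_v^\circ$ for the moment. The image of $\fg_v$ in $\fg/\fn$ is then a quotient mixed Hodge structure of type $(-1,-1)$, so $j_v(\fn_v)\subseteq\fn$. This inclusion is independent of the base point, and it gives $\fk'\subseteq\fk$.

For the other inclusion, we first note that the kernel of
\[H^1_{\lim}(Y)\to\bigoplus_vH^1(Y_v^\circ)\]
has type $(0,0)$. Indeed, a class in the kernel defines an extension of $\mathbf1$ by $\mathbf1$ that is trivial on each $Y_v^\circ$. By Proposition~\ref{p:pullback}, it comes from a tropical connection with $\theta=0$. So the class lies in the image of $H^1(\Gamma)=W_0H^1(Y_0)$ under specialization, which is a morphism of mixed Hodge structures.

Let $\fn'$ be the closed ideal generated by $W_{-3}\fg$ and the $j_v(\fn_v)$. It is rational and bigraded. Classes in $H^1(\fg/\fn')\subseteq H^1_{\lim}(Y)$ restrict into $A(Y_v^\circ)$ for each $v$. By the previous paragraph, $H^1(\fg/\fn')$ has only the types $(0,0)$ and $(1,1)$. Hence $\fg/\fn'$ has only types $(p,p)$, and its weights are at least $-2$. Therefore $\fn\subseteq\fn'$.

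Modulo $W_{-3}\fg$, the ideal $\fn'$ is topologically spanned by iterated brackets of bihomogeneous elements of $\fg$ with elements $j_v(x)$, where $x\in\fn_v$ is bihomogeneous. All bidegrees are nonpositive, and $\fn_v^{0,0}=0$. Such a bracket can thus have bidegree $(-1,0)$, $(0,-1)$, or $(-1,-1)$ only if $x\in\fn_v^{\low}$. It follows that $\fn^{\low}\subseteq\fk'$.
\end{proof}

\begin{corollary}\label{c:skeleton}
For every model $\cY$ of $Y$, the functor $F_\cY$ is an equivalence $\Ct(\Gamma_\cY)\simeq\sT(Y)$.
\end{corollary}

\begin{proof}
By Proposition~\ref{p:pullback}(1) and Deligne's equivalence, a local system is in the essential image exactly when each $\fg_v$ acts through its holonomy Lie algebra. By Proposition~\ref{p:local}, this means that each $j_v(\fn_v^{\low})$ acts by zero. Now apply Proposition~\ref{p:global}.
\end{proof}

\begin{corollary}\label{c:albanese}
We have $\fk=0$ if and only if the Albanese variety of a smooth compactification $\overline Y$ of $Y$ is totally degenerate.
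\end{corollary}

\begin{proof}
We have $\gr^W_1H^1_{\lim}(Y)=\gr^W_1H^1_{\lim}(\overline Y)$, and this is $H^1$ of the abelian part of the semistable reduction of the Albanese variety. If it is nonzero, then $\fk$ contains $\fn^{-1,0}=\fg^{-1,0}\neq0$. If it is zero, then $\fg$ is generated in bidegrees $(0,0)$ and $(-1,-1)$. In that case $\fn=W_{-3}\fg$, and $\fn^{\low}=0$.
\end{proof}

\section{The Correspondence Theorems}\label{s:correspondence}

\subsection{The comparison homomorphism}\label{ss:comparison}

Let $(\Sigma,\Z^n,R)$ be the tropicalization given by $f_1,\dots,f_n$ on $X\subseteq Y$. Choose a model $\cX$ of $X$ with a morphism to a model of $Y$. Each $f_k$ is a global section of $\cM$, so we have a map
\[\tau=(\ell_{f_1},\dots,\ell_{f_n})\colon\Gamma_\cX\to\R^n.\]
At a point $x\in X(K)$, the valuations of local equations of the boundary give a point $a\in\Gamma_\cX$, and $\tau(a)$ is the valuation of $(f_1(x),\dots,f_n(x))$. Every rational point of $\Gamma_\cX$ arises in this way. Hence $\tau$ is a surjective morphism of tropical spaces onto $\Sigma$. Each maximal polyhedron of $\Sigma$ has an open subset onto which part of some cell maps submersively, so $\tau^*$ is injective on global forms with coefficients in any local system.

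\begin{prop}\label{p:comparison}
The functor $\Phi=F_\cX\circ\tau^*$ takes $\Ct(\Sigma,R)$ into $\sT(Y)$. Up to isomorphism, it is independent of $\cX$ and compatible with domination of tropicalizations.
\end{prop}

\begin{proof}
Let $(E,\theta)$ be in $\Ct(\Sigma,R)$, and let $B$ be a prime divisor of $Y$ contained in $Y\setminus X$. Its strict transform is a horizontal boundary component of $\cX$. An unbounded edge belonging to this component is mapped by $\tau$ to a point or to a half-line, with direction $(\ord_Bf_k)_k$. The form $\tau^*\theta$ is constant along the edge and vanishes far out on it, so it vanishes on the edge. By Proposition~\ref{p:pullback}(2), the monodromy about $B_t$ is trivial. The meridians of these divisors normally generate the kernel of $\pi_1(X_t)\to\pi_1(Y_t)$. Thus $\Phi(E,\theta)$ lies in $\CB(Y)$. It lies in $\sT(X)$ by Corollary~\ref{c:skeleton}, and so in $\sT(Y)$ by Lemma~\ref{l:basepoint}.

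For a dominating tropicalization $(\Sigma',\Z^{n'},R')$, coordinate projection is a morphism $\Sigma'\to\Sigma$ that takes each ray of $R'$ to a ray of $R$ or to zero. The remaining assertions follow from Proposition~\ref{p:pullback}(3) on passing to a common model.
\end{proof}

We define $c$ to be the homomorphism dual to $\Phi\colon\Ct(\Sigma,R)\to\CB(Y)$. The proposition gives the first assertion of Theorem~\ref{t:kernel}.

\subsection{Construction of tropicalizations}

Adding functions to a list realizes more of the forms on a skeleton, but it also creates new strata and may create loops in $\Sigma$. The next proposition controls both effects by working relative to a fixed model.

\begin{prop}\label{p:construction}
Let $\cY$ be a model of $Y$. Every tropicalization of $Y$ is dominated by one, with open set $X$, for which there is a morphism $\varphi\colon\cX\to\cY$ from a model of $X$ such that
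\begin{enumerate}
\item $\tau\colon\Gamma_\cX\to\Sigma$ is surjective on topological fundamental groups, and
\item $r=\overline r\circ\tau$ for a morphism of tropical spaces $\overline r\colon\Sigma\to\Gamma_\cY$ whose pullback functor takes values in $\Ct(\Sigma,R)$.
\end{enumerate}
\end{prop}

\begin{proof}
For each stratum $S$ of $\cY$, choose finitely many elements generating $U_S/\C^*$. Cover $Y_0$ by finitely many affine open sets $V_\alpha\subseteq\cY$, so small that
\begin{enumerate}
\item[(a)] an intersection of boundary components lying in $Y_0$ has at most one connected component that meets $V_\alpha$, and
\item[(b)] if $S$ meets $V_\alpha$, then each chosen generator is represented on $S\cap V_\alpha$ by an element of $\cM(V_\alpha)$.
\end{enumerate}
Add the finitely many functions from (b) to the given list. Enlarge the list further so that it defines a closed embedding of a dense open set $X'\subseteq Y$ contained in every $V_\alpha$. Choose a model $\cX$ of $X'$ with a morphism $\varphi$ to $\cY$. Let $D_1,\dots,D_m$ be its boundary components, and put $D_0=0$.

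Choose a line bundle $L$ on $\cX$ such that $L(D_i)$ is relatively very ample for $0\leq i\leq m$. For each such $i$, choose $2d+3$ sections $h_{ij}$ of $L(D_i)$ that are general modulo the uniformizer, and let $H_{ij}$ be their divisors. Apply Bertini's theorem on the strata. It shows that the sum of the boundary and all the $H_{ij}$ has strict normal crossings along $X_0$, and hence everywhere by properness. With this larger boundary, $\cX$ is a model of $X=X'\setminus\bigcup H_{ij}$. Add to the list the rational functions $h_{ij}/h_{i1}$ and $h_{i1}/h_{01}$, whose divisors are
\begin{equation}\label{eq:divisors}
H_{ij}-H_{i1}\qquad\text{and}\qquad H_{i1}-H_{01}-D_i.
\end{equation}
For fixed $i$, the $h_{ij}$ have no common zero, so they define a morphism from $X'$ to a projective space. The set $X$ is the common preimage of the tori in these projective spaces. Hence the new list is a closed embedding of $X$. Let $(\Sigma,\Z^n,R)$ be its tropicalization.

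We next describe $\Sigma$. Let $\cI$ be the set consisting of $D_1,\dots,D_m$ and the $H_{ij}$. The divisor of each function in the list is an integral combination of members of $\cI$. Thus $\tau$ factors as
\[\Gamma_\cX\xrightarrow{\ \nu\ }\R^{\cI}\xrightarrow{\ \lambda\ }\R^n,\]
where $\nu$ records the coordinates $a_i$ and $\lambda$ is the linear map given by the orders of the functions. Suppose that $\delta\in\ker\lambda$ has at most $2d+2$ nonzero entries. By the first expression in \eqref{eq:divisors}, for fixed $i$ it has the same entry at all $2d+3$ divisors $H_{ij}$, so that entry is zero. By the second expression, its entry at $D_i$ is zero as well. Therefore
\begin{equation}\label{eq:injective}
\lambda\text{ is injective on the set of vectors with at most $d+1$ nonzero entries.}
\end{equation}
This set contains $\nu(\Gamma_\cX)$. So $\Sigma$ is identified with the complex having one cell $\sigma_I$ for each subset $I\subseteq\cI$ that includes a component of $X_0$ and has nonempty intersection. The cells $\sigma_S$, for $S$ a connected component of that intersection, all map isomorphically onto $\sigma_I$.

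Scaling the horizontal coordinates to zero retracts $\Sigma$ onto its bounded part. The map $\tau$ is bijective on vertices and every bounded edge lifts, so every closed edge path lifts to a closed path. This proves (1).

For (2), fix $I$, and let $S$ run over the strata above $\sigma_I$. Let $W$ be a boundary component of $\cY$ or the complement of some $V_\alpha$. In the second case $W$ is a divisor because $V_\alpha$ is affine, and in both cases it is disjoint from $X'$. Thus $\varphi^*W$ is supported on $D_1,\dots,D_m$. Consequently, $\varphi(S)\subseteq W$ exactly when a member of $I$ occurs in $\varphi^*W$, and this condition does not depend on $S$. It follows that the generic points of all the $S$ map into a single $V_\alpha$ and into the same boundary components of $\cY$. By (a), the stratum $\overline S$ is independent of $S$. The linear formula for $r$ on $\sigma_S$ depends only on $I$. Hence $r=\overline r\circ\tau$ for a continuous map $\overline r$ that is affine on cells.

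Let $u\in U_{\overline S}$ be one of the chosen generators, and let $f\in\cM(V_\alpha)$ represent it as in (b). For each $S$, the elements $\varphi^*u$ and $f$ of $U_S$ agree on the dense open set $S\cap\varphi^{-1}(V_\alpha)$, so they are equal. Thus $\ell_u\circ r=\ell_f$ on the open star of every $\sigma_S$. These stars cover the open star of $\sigma_I$, and $f$ is in our list. So $\ell_u\circ\overline r$ is a coordinate function of $\R^n$ on the open star of $\sigma_I$. This proves that $\overline r$ is a morphism.

Finally, let $\rho\in R$ come from a prime divisor $B$ of $Y$. The strict transform of $B$ is a component of a horizontal member of $\cI$. If $\epsilon\in\R^\cI$ is the corresponding basis vector, then $\lambda(\epsilon)$ spans $\rho$. Suppose that $\rho$ lies in the recession cone of $\lambda(\sigma_I)$. By \eqref{eq:injective}, $\epsilon$ lies in the recession cone of $\sigma_I$. The linear part of $\overline r$ takes $\epsilon$ to the vector of multiplicities of $B$ in the boundary components of $\cY$. This vector is zero because $B$ is a divisor of $Y$. Hence every connection pulled back by $\overline r$ lies in $\Ct(\Sigma,R)$.
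\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:kernel}]
It remains to show that $\Phi\colon\Ct(\Sigma,R)\to\sT(Y)$ is an equivalence for the tropicalizations of Proposition~\ref{p:construction}. By Proposition~\ref{p:pullback}(3),
\[\Phi\circ\overline r^{\,*}=F_\cX\circ r^*\cong F_\cY,\]
so $\Phi$ is essentially surjective by Corollary~\ref{c:skeleton}. By Proposition~\ref{p:construction}(1), a horizontal section of $\tau^*(E,\theta)$ descends to a section $s$ of $E$. We have $\theta s=0$ because $\tau^*$ is injective on global forms. Thus $\tau^*$ is fully faithful, and hence so is $\Phi$.
\end{proof}

\begin{proof}[Proof of the equivalences in Theorem~\ref{t:main}]
If (1) holds, then $\fk=0$ by Theorem~\ref{t:kernel}, and (3) follows from Corollary~\ref{c:albanese}. If (3) holds, then $\fk=0$, and Theorem~\ref{t:kernel} gives (2). Since $Y$ has a tropicalization, (2) implies (1).
\end{proof}

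\subsection{Rational coefficients}

The map $c$ involves periods and need not be defined over $\Q$. We prove the last assertion of Theorem~\ref{t:main} by modifying it.

Choose a polyhedral structure on $\Sigma$ with pointed cells, having the points $\tau(v)$ among its vertices. A tropical connection amounts to a representation of $\pi_1(\Sigma)$ together with endomorphisms $\theta_w(\xi)$, where $w$ is a vertex and $\xi$ lies in the span of the tangent cone at $w$. The conditions of compatibility on cells, integrability, and vanishing along $R$ have rational coefficients. They give a presentation over $\Q$ of $\ft=\Lie\pi_1^{\un}(\Sigma,\Z^n,R)$, and this is the rational structure that we mean.

\begin{prop}
If $c$ is an isomorphism, then $\fg$ and $\ft$ are isomorphic over $\Q$.
\end{prop}

\begin{proof}
Let $\fb$ be the Lie algebra of the pro-unipotent completion of $\pi_1(\Sigma)$. The connections with $\theta=0$ define a rational surjection $\ft\to\fb$. Its composite with $c$ is also rational, since $\Phi$ takes a rational local system with $\theta=0$ to a rational local system. Let $\fa'\subseteq\ft$ and $\fa\subseteq\fg$ be the kernels of these maps. Let $c'$ be the composite of $c$ with the automorphism of $\ft$ induced by $\theta\mapsto\theta/2\pi i$.

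If $\Phi(E,\theta)$ is trivial on every $X_v^\circ$, then $\tau^*\theta=0$, and so $\theta=0$. Hence $\fa$ is generated as a closed ideal by the logarithms of loops in the $X_v^\circ$. The image of such a logarithm under $c'$ is a Lie series in the elements $\theta_{\tau(v)}(\xi)$, which belong to $\fa'$. Its linear term is $\theta_{\tau(v)}(\xi_0)$, where $\xi_0\in\Z^n$ is the vector of winding numbers of the leading coefficients of $f_1,\dots,f_n$ along the loop. Moreover, transport on $\fa'/[\fa',\fa']$ depends only on the image of a path in the pro-unipotent fundamental groupoid of the topological space $\Sigma$. It follows that $c'$ induces a rational isomorphism $\fa/[\fa,\fa]\to\fa'/[\fa',\fa']$.

Consider the isomorphisms $\fg\to\ft$ over $\fb$ that induce this same map. They form a $\Q$-scheme with the complex point $c'$. It is a torsor under the group of automorphisms of $\fg$ that are trivial on $\fb$ and on $\fa/[\fa,\fa]$. This group is pro-unipotent, as it acts unipotently on the abelianization of $\fg$. The torsor therefore has a rational point.
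\end{proof}

\subsection{Sch\"on subvarieties}

\begin{proof}[Proof of Theorem~\ref{t:schon}]
We use the tropical degenerations of \cite[\S\S2--4]{HK}. After base change, $\Sigma=\Trop(X)$ has a unimodular polyhedral structure whose recession fan includes the rays of $R$. We may take it to be part of a regular subdivision. Since $X$ is sch\"on, its closure $\cX$ in the associated toric scheme is transverse to the torus orbits and is a model of $X$. The variety $Y$ is open in $\cX_K$, so it is smooth, and the coordinates give it the tropicalization $(\Sigma,\Z^n,R)$. For $w$ in the interior of a polyhedron, $\ini_wX$ is a torus bundle over the intersection of $\cX$ with the corresponding orbit. These intersections are thus connected. Hence $\tau\colon\Gamma_\cX\to\Sigma$ is an isomorphism of polyhedral complexes, and $X_v^\circ=\ini_vX$.

By hypothesis, $H^1(X_v^\circ,\C)=A(X_v^\circ)$. So $\fg_v$ is generated in bidegree $(-1,-1)$, the ideal $\fn_v$ is its commutator, and $\fn_v^{\low}=0$. Proposition~\ref{p:global} gives $\fk(X)=0$. Also, $A(X_v^\circ)$ is spanned by monomial forms, so $\Sigma$ and $\Gamma_\cX$ have the same tropical $1$-forms on the open star of each vertex. These stars cover the complex, so $\tau^*$ is an equivalence. By Corollary~\ref{c:skeleton}, we obtain an equivalence $\Ct(\Sigma)\simeq\CB(X)$.

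By Proposition~\ref{p:pullback}(2), the local system of $(E,\theta)$ extends to $Y_t$ exactly when $\theta$ vanishes on every unbounded edge with direction in $R$. A ray of $R$ in the recession cone of a polyhedron is the direction of an edge of that polyhedron. So this is the condition defining $\Ct(\Sigma,R)$.
\end{proof}

\begin{rem}\label{r:BK}
A tropically smooth $X$ is sch\"on, and its initial degenerations are complements of hyperplane arrangements \cite[\S5.6]{BK}. It therefore satisfies the hypothesis of Theorem~\ref{t:schon}. The partial compactification $\mathring X_t$ in the main theorem of \cite{BK} contains $Y_t$, with complement of codimension at least two. Locally, this inclusion is the product of a smooth variety with the inclusion into an affine toric variety of its orbits of codimension at most one \cite{LQ}. The local fundamental groups of $Y_t$ along the complement are thus finite, so unipotent local systems extend uniquely to $\mathring X_t$. Hence Theorem~\ref{t:schon} contains that theorem.

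The hypothesis on $H^1$ is necessary if the conclusion is to hold for each initial degeneration as well as for $X$. Indeed, the tropicalization of an initial degeneration is a fan, and the abelianized tropical fundamental group of a fan is dual to its space of monomial forms.
\end{rem}

\subsection{Examples}

\begin{example}
Let $Y$ be the product of a Mumford curve of genus at least two and a constant K3 surface. Its Albanese variety is totally degenerate, so Theorem~\ref{t:main} computes its unipotent fundamental group tropically. However, no dense open subset of $Y$ is tropically smooth in any embedding. The holomorphic $2$-form of the K3 surface gives a class of type $(2,0)$ in the limit cohomology of each such subset, whereas a tropically smooth variety has Hodge--Tate limit cohomology.
\end{example}

\begin{example}\label{e:regulator}
If the quotient of $\fg$ by a mixed Hodge ideal $\mathfrak m$ is Hodge--Tate, then $\fn\subseteq\mathfrak m+W_{-3}\fg$, and so $\fk\subseteq\mathfrak m$. We show that $\fk$ need not be defined over $\Q$. In that case, $\fg/\fk$ is strictly larger than the largest Hodge--Tate quotient.

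Let $U\subseteq(\C^*)^2$ be the curve $x+x^{-1}+y+y^{-1}=5$, regarded as a constant family. By Proposition~\ref{p:local}, the functions on $\exp(\fg/\fk)$ are the iterated integrals of forms in $A=A(U)$. Suppose that $\fk$ is rational. Then so is the leading term map from such integrals of length at most two onto $A\otimes A$. Hence, for some $\omega\in A$, the function
\[\gamma\mapsto\frac1{(2\pi i)^2}\int_\gamma d\log x\,d\log y+\int_\gamma\omega\]
is rational on all loops. If all periods of $A$ on $\gamma$ vanish, it follows that $\int_\gamma\log x\,d\log y$ is real. Its imaginary part is the period on $\gamma$ of the closed regulator form
\[\eta=\log|x|\,d\arg y-\log|y|\,d\arg x.\]

At each of the four punctures of $U$, one of $xy$ and $x/y$ tends to $-1$, so $\eta$ has period zero on the meridians. On the loop given by $|x|=1$ and $0<y<1$, its period is $-\int\log y\,d\arg x>0$. This is the familiar Mahler measure period; compare \cite{Den}. A form in $A$ is determined by its residues. We can therefore add meridians to a multiple of this loop so that all periods of $A$ vanish while that of $\eta$ does not. This is a contradiction.
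\end{example}

\end{document}
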